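\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ppart}{Part}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\title{Lagrangians from descending braid diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Taubes's theorem that every closed braid
is the link at infinity of immersed Lagrangian disks in $\bC^2$, with double
points governed by the crossings of the braid. The disks built here have
exactly one double point for each crossing at which a given diagram fails to
be descending, and the signs agree. The embedded Lagrangians, and the
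Lagrangians in $O(-1)\oplus O(-1)$ that come from symmetric braids, are
obtained as well.
\end{abstract}

\maketitle

The conjecture of Gopakumar and Vafa \cite{GV}, as extended by Ooguri and Vafa
\cite{OV}, predicts that knot invariants count holomorphic curves in
$O(-1)\oplus O(-1)$ with boundary on a Lagrangian associated to the knot.
Labastida, Mari\~no and Vafa \cite{LMV} found candidate Lagrangians for
centrally symmetric algebraic links. Taubes \cite{T} showed how to do without
algebraicity. He attached immersed Lagrangian disks in $\bC^2$ to any closed
braid, related their double points to its crossings, smoothed the double
points, and passed to $O(-1)\oplus O(-1)$ when the braid is symmetric. (See
Koshkin \cite{K} for a different approach, through conormal bundles.) The
purpose of this article is to give a simpler proof of Taubes's result.

Some terminology is needed for the statement. Give $\bC^2$ the coordinates
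$(z_1,z_2)$ and the standard symplectic form $\omega$, and make the orthogonal
change of variables
\[
a_1=2^{-1/2}(z_1-\bar z_2),\qquad a_2=2^{-1/2}(z_2+\bar z_1).
\]
A \emph{closed braid} with $N$ strands is a smooth curve $K$ in
$S^1\times\bC=\{|a_1|=1\}$ that covers $S^1$ with degree $N$. A \emph{braid
isotopy} is an isotopy through such curves. Radial projection carries these
notions to the spheres about the origin and to the cylinders $|a_1|=R$.

Cut $K$ at $a_1=1$ to get strands $a_2=\gamma_k(\theta)$, where
$a_1=e^{i\theta}$ and $0\le\theta\le2\pi$. The \emph{diagram} of $K$ consists
of the graphs of the functions $\re\gamma_k$, with the \emph{height}
$\im\gamma_k$ deciding which strand is over at a crossing. After a small
isotopy the diagram is \emph{generic}: its crossings are transverse, involve
two strands each, and occur at distinct values of $\theta$ in $(0,2\pi)$. A
crossing is positive if $\gamma_k-\gamma_l$ turns counterclockwise there.

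Number the strands one component at a time. In each component, begin with the
strand having the largest $\re\gamma_k(0)$, and continue in the order in which
the strands follow one another along $K$. Call a crossing \emph{ascending} if
the strand with the smaller number passes under. A diagram with no such
crossing is \emph{descending}.

\begin{theorem}
Let $K$ be a closed braid with $n$ components and a generic diagram. There is a
proper Lagrangian immersion of $n$ disjoint open disks into $\bC^2$ whose image
$L$ has the following properties.
\begin{enumerate}
\item[(a)] For every $R\ge1$, the sphere of radius $R$ and the cylinder
$|a_1|=R$ meet $L$ transversely in closed braids that are braid isotopic to
$K$.
\item[(b)] The singularities of $L$ are transverse double points in the open
unit ball. There is exactly one for each ascending crossing, and its
intersection sign is the sign of that crossing.
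\item[(c)] A modification of $L$ near its double points gives an embedded,
possibly non-orientable, Lagrangian surface that obeys \textup{(a)}.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] If $K$ is connected and invariant under $-1$, then there are an
immersed Lagrangian disk with transverse double points and an embedded
Lagrangian surface, both of which obey \textup{(a)} and are invariant under
$-1$. Each is the fiber of a Lagrangian in $O(-1)\oplus O(-1)$, immersed or
embedded respectively, that fibers over the equator of $\bP^1$.
\end{enumerate}
\end{theorem}

Writing down a Lagrangian with the right end is already quick in \cite{T}. The
labor there lies in finding the double points. A standard cap is blended with
the braid by a cut-off function subject to a long list of conditions. The
double points are then located by perturbation theory in three annuli, and they
come in three families, each with its own sign computation.

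The proof below avoids that analysis. In coordinates $(\theta,t)$ on the plane,
the graphs of $df_1,\dots,df_N$ are disjoint as long as
$\pa_tf_1>\dots>\pa_tf_N$, whatever the derivatives $\pa_\theta f_k$ may do.
Thus the projection of any braid can be drawn on the boundary of an embedded
model, with descending crossings, at no cost in double points. Each crossing
that is then wrong is reversed by adding one product $\chi(\theta)g(t)$ to one
sheet. The equation for the resulting double point is $\kappa(t)=1$, with
$\kappa$ an increasing function. The surfaces differ from those in \cite{T}, so
(b) replaces Taubes's list of double points rather than reproducing it.

Several ingredients are borrowed. The coordinates, the use of multivalued
graphs, the cap $(w^N,w)$ and the $1/r$ profile at infinity are from \cite{T}.
The passage to $O(-1)\oplus O(-1)$ is from \cite{LMV,T}. Descending diagrams
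are the classical device for unknotting. The surgery in (c) is due to Lalonde
and Sikorav \cite{LS} and Polterovich \cite{P}. Sauvaget \cite{S}, Lin
\cite{L} and Datta \cite{D} build Lagrangians from moving diagrams, and Lin
notes that running his area move at a crossing backwards produces, in general,
a self-intersection. Step~\ref{s:reverse} below is a generating function
version of that phenomenon. No result from these papers is assumed.

The article has three sections. Section~\ref{sec1} constructs $L$ and proves
(a). Section~\ref{sec2} finds and removes the double points, proving (b) and
(c). Section~\ref{sec3} proves (d).

\section{Constructing the Lagrangians}\label{sec1}

The construction has six steps. The first five take place over the closed unit
disk $D$ in the $a_1$--plane, and the last sends $\pa D$ to infinity.

\begin{step}\label{s:conv}
This step fixes conventions. A direct calculation gives
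$\omega=d\,\im(a_2\,da_1)$. Hence holomorphic curves in the coordinates
$(a_1,a_2)$ are Lagrangian, and the 1--form $\im(a_2\,da_1)$ identifies $\bC^2$
with the cotangent bundle of the $a_1$--plane. Where $a_1=e^{t+i\theta}$, this
form is $\re(a_1a_2)\,d\theta+\im(a_1a_2)\,dt$. So the graph of the
differential of a function $f(\theta,t)$ is the Lagrangian surface
\begin{equation}\label{e:graph}
a_1a_2=\pa_\theta f+i\,\pa_tf .
\end{equation}

Let $U$ be the set of configurations of $N$ points in $\bC$ with distinct
heights. Listing the points from the top down identifies $U$ with the convex
set $\{\im q_1>\dots>\im q_N\}$. Thus $U$ can serve as the base point of the
braid group $B_N$: a path of configurations with both ends in $U$ defines an
element of $B_N$, and a path that stays in $U$ defines the identity. A word for
this element in the standard generators is obtained by recording the exchanges
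of height along the path, and the side on which each one takes place.
\end{step}

\begin{step}\label{s:model}
This step describes an embedded model. Let the components of $K$ have
$N_1,\dots,N_n$ strands. Choose a M\"obius automorphism $\phi_m$ of $D$ that
maps the arc $\{e^{i\vartheta}:0\le\vartheta\le2\pi(1-1/N_m)\}$ into the open
left half of the unit circle. Set
\[
\La_0=\bigcup_{m=1}^n\bigl\{(a_1,a_2)=(w^{N_m},\ \phi_m(w)-3mi):w\in D\bigr\}.
\]
This is a union of $n$ disjoint, embedded Lagrangian disks.

The fiber of $\La_0$ over $a_1=1$ lies in $U$. It consists of $n$ blocks, one
above another, and the $m$th block has $N_m$ points on the left half of a
circle. As $a_1$ goes once around $\pa D$, each point moves counterclockwise to
the next point in its block. All but the lowest slide down the left half of the
circle, while the lowest goes around the right half to the top. So $\pa\La_0$
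is the closure of the element $\mu\in B_N$ with the following description:
\begin{equation}\label{e:mu}
\parbox{0.8\textwidth}{\itshape The lowest point of each block rises to the top
of its block, passing the other points of the block on their right, and no
other heights are exchanged.}
\end{equation}
\end{step}

\begin{step}\label{s:draw}
This step draws the projection of $K$ on the boundary of the model. Over a
small rectangle $Q=[-b,b]\times[-b,0]$ in the coordinates $(\theta,t)$, the
surface $\La_0$ consists of the graphs of $df_1,\dots,df_N$, where
\begin{equation}\label{e:layer}
\pa_tf_1>\pa_tf_2>\dots>\pa_tf_N .
\end{equation}
Over the arc $|\theta|\le b$, use $a_1a_2$ as the fiber coordinate in place of
$a_2$. This rotates the fibers through a small angle and does not affect braid
classes.

Compress the diagram of $K$ into $J=[0,\ve]$ by setting
$\beta_k(\theta)=\re\gamma_k(2\pi\theta/\ve)$. For $\theta\in J$, let
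\[
B_k(\theta)=\int_0^\theta\bigl(\beta_k(x)-\pa_\theta f_k(x,0)\bigr)\,dx .
\]
The integrand is bounded independently of $\ve$. So $B_k$ extends to a smooth
function that is supported in $(-b,b)$ and has $\sup|B_k|=O(\ve)$. Fix a
function $h(t)$ that equals $0$ near $-b$ and $1$ near $0$, and replace
\begin{equation}\label{e:draw}
f_k\quad\text{by}\quad f_k+h(t)B_k(\theta).
\end{equation}
This changes $\pa_tf_k$ by $O(\ve)$. Fix $\ve$ so small that \eqref{e:layer}
still holds on $Q$; the surface is then still embedded. Now
$\pa_\theta f_k(\theta,0)=\beta_k(\theta)$ on $J$. By \eqref{e:graph}, the
boundary over $J$ has the projection of $K$, with every crossing descending.
\end{step}

\begin{step}\label{s:reverse}
This step reverses the crossings that should be ascending. Suppose that one
lies at $\theta=c$ and involves the strands $k<l$. Put $F=f_k-f_l$. At $(c,0)$,
one has $F_\theta=0$ and $F_{\theta\theta}=\beta_k'-\beta_l'\ne0$. So near this
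point the zeros of $F_\theta$ form a curve $\theta=s(t)$. The function
\[
v(t)=F_t(s(t),t)
\]
is positive by \eqref{e:layer}.

Let $I\subset J$ be a closed interval centered at $c$ that contains no other
crossing. Let $\chi(\theta)$ be supported in the interior of $I$ and equal to
$1$ near $c$. For small $\delta>0$, take a smooth function $\kappa(t)$ that
vanishes for $t\le-\delta$, has $\kappa'>0$ on $(-\delta,0]$, and has
$\kappa(0)=2$. Replace
\begin{equation}\label{e:reverse}
f_l\quad\text{by}\quad f_l+\chi(\theta)g(t),\qquad\text{where }
g(t)=\int_{-\delta}^t\kappa(x)v(x)\,dx .
\end{equation}
This changes the surface only over the box $I\times[-\delta,0]$.

Since $g=O(\delta)$, each $\pa_\theta f_j$ is within $O(\delta)$ of $\beta_j$
on the box. So for small $\delta$, two of these derivatives can agree only for
the pair $k,l$ and only near $\theta=c$. There $\chi=1$, and so
$\pa_\theta f_l$ has not changed. In terms of the new functions, this gives:
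\begin{equation}\label{e:key}
\parbox{0.8\textwidth}{\itshape On the box, two of the $\pa_\theta f_j$ agree
exactly when they belong to the sheets $k$ and $l$ and $\theta=s(t)$. Along
this curve,
\[\pa_t(f_k-f_l)=v(t)\,\bigl(1-\kappa(t)\bigr).\]}
\end{equation}
The last expression is negative at $t=0$. Thus the crossing at $c$ has been
reversed, and no other crossing has been made or changed.

Do this for each ascending crossing of $K$, using disjoint intervals $I$. Call
the resulting union of $n$ immersed Lagrangian disks $\La$.
\end{step}

\begin{step}\label{s:bdry}
This step identifies $\pa\La$. Over $J$, it is a path of configurations that
has the diagram of $K$, with the $k$th strand $k$th from the top at both ends.
Let $p\in B_N$ be the class of this path. Over the rest of $[-b,b]$ the
boundary stays in $U$, and elsewhere it agrees with $\pa\La_0$. Hence $\pa\La$
is the closure of $p\mu$.

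Now close up the path over $J$ in a second way. Move the end of each strand
vertically, at constant speed, to the start of the strand that follows it in
$K$. This adds no crossing to the diagram, so the result is braid isotopic to
$K$. In this motion, the last strand of each component rises from the bottom of
its block to the top, and every other strand drops one place. The rising point
is the rightmost in its block, because the numbering of each component began
with its rightmost strand. So the motion fits the description \eqref{e:mu} and
represents $\mu$. Therefore $K$ is also the closure of $p\mu$, and $\pa\La$ is
braid isotopic to $K$.
\end{step}

\begin{step}\label{s:inf}
This step sends the boundary to infinity. Take a diffeomorphism
$\psi(re^{i\theta})=\rho(r)e^{i\theta}$ from $\bC$ to the interior of $D$, with
$\rho(r)=r$ near $0$ and $\rho(r)=e^{-1/r}$ for large $r$. Pulling back
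covectors by $\psi$ is a symplectomorphism from $\{|a_1|<1\}$ to $\bC^2$. Let
$L$ be the image of the interior of $\La$. It is a properly immersed union of
$n$ Lagrangian disks, with the same double points and signs as $\La$.

A sheet $df$ of $\La$ near $\pa D$ becomes, where $r=|a_1|$ is large, the sheet
\[
a_1a_2=(f_\theta+i\,r^{-1}f_t)(\theta,-1/r)
\]
of $L$. So the slice $|a_1|=r$ of $L$ is the slice $t=-1/r$ of $\La$ with its
two fiber coordinates rescaled by positive constants. For large $r$ it is
therefore embedded and braid isotopic to $K$.

The same formula shows that $|a_2|^2$ and its $r$--derivative tend to zero as
$r\to\infty$. So for large $r$, and all $\nu\in[0,1]$, the function
$|a_1|^2+\nu|a_2|^2$ has positive $r$--derivative on each sheet. If $R$ is
large, its level set at $R^2$ thus meets $L$ transversely, in a curve given on
each sheet by an equation $r=r(\theta)$. As $\nu$ runs from $0$ to $1$, the
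radial projections of these curves form a braid isotopy from the slice by the
cylinder of radius $R$ to the slice by the sphere. This proves (a) for large
$R$. Dilations preserve Lagrangians, so shrinking $L$ gives (a) for all
$R\ge1$ and puts every double point in the open unit ball.
\end{step}

\section{Double points and ascending crossings}\label{sec2}

The discussion has three parts. The first two prove (b), and by
Step~\ref{s:inf} it is enough to carry them out for $\La$. The third proves
(c).

\begin{ppart}\label{p:count}
Away from $Q$, the surface $\La$ agrees with $\La_0$ and is embedded. Over the
part of $Q$ outside the boxes of Step~\ref{s:reverse}, the sheets are disjoint
by \eqref{e:layer}. Over a box, \eqref{e:key} says that two sheets meet exactly
where
\[
\theta=s(t)\quad\text{and}\quad\kappa(t)=1 .
\]
There is one such point. So $\La$ has one double point for each ascending
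crossing, and no other singularity.
\end{ppart}

\begin{ppart}\label{p:sign}
Orient the sheets by the $a_1$--plane, and $\bC^2$ by $\omega\wedge\omega$. The
latter is the complex orientation of the coordinates $(a_1,a_2)$. Near a double
point, let $G=F-g$ be the difference of the two generating functions. By
\eqref{e:graph}, the intersection sign is the sign of the Jacobian of the map
$(t,\theta)\mapsto(G_\theta,G_t)$, and this Jacobian is $-\det\Hess G$.

Along $\theta=s(t)$, one has $G_\theta=0$ and $G_t=v(1-\kappa)$.
Differentiating both identities at the double point gives
\[
G_{\theta\theta}\,s'+G_{\theta t}=0,\qquad G_{\theta t}\,s'+G_{tt}=-v\kappa' .
\]
Therefore
\[
-\det\Hess G=v\,\kappa'\,F_{\theta\theta}.
\]
This is nonzero, so the double point is transverse. Its sign is that of
$\beta_k'(c)-\beta_l'(c)$.

At the ascending crossing, $\gamma_k-\gamma_l$ lies on the negative imaginary
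axis. It turns counterclockwise exactly when its real part is increasing, that
is, when $\beta_k'(c)-\beta_l'(c)>0$. So the two signs agree, and (b) follows.
\end{ppart}

\begin{ppart}\label{p:surgery}
It remains to remove the double points by the surgery of \cite{LS,P}. Near one
of them, translate the fibers so that one sheet is the zero section. The other
is then the graph of $dG$, and the Morse lemma gives base coordinates in which
$G$ is quadratic. The sheets are now transverse Lagrangian planes. A linear
symplectic change of coordinates makes them $\bR^2$ and $i\bR^2$ in the
standard $\bC^2$.

Let $\zeta(\tau)$ be an embedded curve in the closed first quadrant of $\bC$
that misses $0$ and agrees with the two positive half-axes outside a small
disk. Replace $\bR^2\cup i\bR^2$ by the cylinder
\[
\{\zeta(\tau)e:\ \tau\in\bR,\ e\in\bR^2,\ |e|=1\}.
\]
It agrees with the two planes outside a small ball. It is embedded because the
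curves $\zeta$ and $-\zeta$ are disjoint. It is Lagrangian because
$\omega(\zeta'e,\zeta e')=\im(\bar\zeta'\zeta)\langle e,e'\rangle=0$, where
$e'$ is tangent to the unit circle at $e$. Doing this at every double point
proves (c).

An orientation of the cylinder induces on the two planes the orientations
$(e_1,e_2)$ and $(ie_2,ie_1)$, or the opposites of both. These have
intersection number $+1$. So the orientation of $L$ extends over the handle
exactly when the corresponding crossing is positive.
\end{ppart}

\section{Symmetric braids and $O(-1)\oplus O(-1)$}\label{sec3}

Suppose that $K$ is connected and invariant under $-1$. On the circle
$K\cong\bR/2\pi N\mathbb Z$, this involution is translation by $\pi N$. It
covers $\theta\mapsto\theta+\pi$, so $N$ is odd. In place of the model in
Step~\ref{s:model}, use the invariant disk
\[
\La_0=\{(w^N,w):w\in D\}.
\]
Its fiber over $a_1=1$ lies in $U$, since the $N$th roots of unity have
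distinct imaginary parts when $N$ is odd.

The map $(a_1,a_2)\mapsto(a_1^2,a_1a_2)$ identifies $(S^1\times\bC)/\{\pm1\}$
with $S^1\times\bC$. The quotients of $\pa\La_0$ and $K$ are connected closed
braids with $N$ strands. So they are the closures of braids $\mu'$ and $\xi$
whose permutations are $N$--cycles; here $\mu'$ is the monodromy based at
$a_1=1$. After conjugating $\xi$, the two permutations agree. Then
$\xi=p\mu'$ with $p$ a pure braid.

Represent $p$ by strands with a generic diagram, the $k$th strand being $k$th
from the top at both ends. Steps~\ref{s:draw} and~\ref{s:reverse} use only this
diagram and the fact that the fiber over $1$ lies in $U$. Apply them to insert
$p$ near $a_1=1$, and transport the modification by $-1$ to a neighborhood of
$a_1=-1$. The result is an invariant Lagrangian disk whose boundary has the
closure of $p\mu'$ as its quotient. Lifting a braid isotopy shows that this
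boundary is braid isotopic to $K$.

By Parts~\ref{p:count} and~\ref{p:sign}, the disk has one pair of opposite,
transverse double points for each ascending crossing of $p$. Step~\ref{s:inf}
commutes with $-1$, and the surgeries of Part~\ref{p:surgery} can be done in
opposite pairs. This gives both of the invariant surfaces in (d). Let $L$
denote either one.

Over the chart $u\in\bC$ of $\bP^1$, give $O(-1)\oplus O(-1)$ holomorphic fiber
coordinates $y\in\bC^2$, with squared norm $(1+|u|^2)|y|^2$. The K\"ahler form
used in \cite{T} is
\[
\tfrac i2\pa\bar\pa\Phi=\tfrac12\,d\,\im\pa\Phi,\qquad
\Phi=A\log(1+|u|^2)+(1+|u|^2)|y|^2,
\]
where $A>0$ is a constant. For $\varphi\in\bR$ and $z=(z_1,z_2)$, set
\[
\Psi(\varphi,z)=(u,y)=\bigl(e^{i\varphi},\ 2^{-1/2}e^{-i\varphi/2}z\bigr).
\]
Then $\Psi(\varphi+2\pi,z)=\Psi(\varphi,-z)$. Thus $\Psi$ identifies the
mapping torus of $-1$ on $\bC^2$ with the part of the bundle over the equator,
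and it preserves norms in the fibers. Along the equator,
$\im\pa\Phi=(A/2+|y|^2)\,d\varphi+2\im(\bar y\cdot dy)$, and so
\[
\Psi^*\im\pa\Phi=\tfrac A2\,d\varphi+\im(\bar z\cdot dz).
\]
Hence $\Psi$ pulls the K\"ahler form back to $\omega$.

Since $L=-L$, it follows that $\Psi(\bR\times L)$ is a properly immersed
Lagrangian that fibers over the equator with fiber $L$. It is embedded when $L$
is. By (a), over each point of the equator it meets every sphere of radius at
least $1$ in the fiber in a rotated copy of a braid that is braid isotopic to
$K$. This proves (d), and with it the theorem.

\end{document}
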